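\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Dt}{\tilde{\Delta}}
\newcommand{\vp}{\varpi^\vee}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Quasi-isolated elements and affine roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonnaf\'e parametrized the conjugacy classes of quasi-isolated semisimple
elements of a semisimple group by subsets of the affine Dynkin diagram. We give
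a short proof of his theorem, for every characteristic and every isogeny type.
A count of heights replaces the theory of the affine Weyl group, and neither
isogenies nor Steinberg's connectedness theorem are needed. We also correct the
formula for the order of the representatives.
\end{abstract}

\maketitle

\section{Notation and preliminaries}

\subsection{Notation}
Throughout, $\G$ is a connected semisimple group over an algebraically closed
field $\mathbb{F}$ of characteristic $p\ge 0$. We write $\Zp$ for the ring of
rational numbers with denominator prime to $p$. When $p=0$, every positive
integer counts as prime to $p$.

Choose a maximal torus $\T$, with Weyl group $W$, root system $\Phi$ and
cocharacter lattice $Y$, and choose a basis $\Delta$ of $\Phi$. In
$V=\mathbb{Q}\otimes Y$ we have $Q^\vee\subset Y\subset P^\vee$, where $Q^\vee$
is spanned by the coroots and $P^\vee$ by the basis
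$(\vp_\alpha)_{\alpha\in\Delta}$ dual to $\Delta$. The order of $\lambda\in V$
modulo $Y$ is written $o_\G(\lambda)$. For $R=\Z$ or $\Zp$,
\begin{equation}\label{trivial}
w(u)-u\in RQ^\vee\qquad\text{for all } u\in RP^\vee,\ w\in W,
\end{equation}
because this holds when $w$ is a reflection.

\subsection{Quasi-isolated elements}
Call a Levi subgroup of a proper parabolic subgroup a \emph{proper Levi
subgroup}. A semisimple element $s$ is \emph{quasi-isolated} if no proper Levi
subgroup contains $C_\G(s)$, and \emph{isolated} if none contains
$C_\G^\circ(s)$.

These elements were classified by Bonnaf\'e \cite[Theorem 4.6]{B}; his result is
Theorem \ref{main} below. Digne and Michel \cite{DM} extended it to disconnected
groups, working as he does with the alcove of an affine Weyl group. Elliptic
endoscopic data have a parallel description by orbits in the affine diagram.
It was obtained by Lemaire and Waldspurger \cite{LW} from a construction of
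Langlands \cite{L}, and by Waldspurger \cite{W} from Bruhat--Tits theory.

We keep Bonnaf\'e's parameters and his general plan, which is to put $s$ in
normal form, find its stabilizer in $W$, and study the fixed vectors. What
changes is the proof of each step. In \cite{B}, the finiteness of the order of
$s$ comes from isotypic morphisms, a commutator pairing and Steinberg's
connectedness theorem. Here it is the end of Lemma \ref{criterion}. The
stabilizer is found in \cite{B} from the fundamental domain theorem for the
affine Weyl group, the theorem on its isotropy groups, an explicit list of
diagram automorphisms and an estimate on coordinates. Here Lemma \ref{heights}
takes the place of all four. Finally, the fixed vectors are read off from the
coordinates, with no auxiliary permutation module.

\subsection{Weyl groups of centralizers}
For $s\in\T$, put $\Phi(s)=\{\alpha\in\Phi\mid\alpha(s)=1\}$. Let $W^\circ(s)$ be
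the Weyl group of $\Phi(s)$, and let $W(s)$ be the stabilizer of $s$ in $W$. We
quote three textbook facts.
\begin{itemize}
\item[(G1)] Each semisimple class meets $\T$ in exactly one $W$-orbit
\cite[\S3.7]{C}.
\item[(G2)] The group $C_\G^\circ(s)$ is generated by $\T$ and the root
subgroups attached to $\Phi(s)$. The group $C_\G(s)$ is generated by
$C_\G^\circ(s)$ and representatives of $W(s)$ \cite[Theorem 3.5.3]{C}.
\item[(G3)] The proper Levi subgroups are the centralizers of the non-trivial
tori of $\G$ \cite[Chapter 12]{MT}.
\end{itemize}
Apart from these, we use only basic properties of finite root systems
\cite[Chapter VI, \S1]{Bou}. For instance, $W^\circ(s)$ permutes the bases of
$\Phi(s)$ simply transitively. So if $A(s)$ denotes the stabilizer in $W(s)$ of
a chosen basis, then $W(s)=A(s)\ltimes W^\circ(s)$. The group $A(s)$ is the
component group of $C_\G(s)$.

\begin{lem}\label{criterion}
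An element $s\in\T$ is quasi-isolated if and only if $V^{W(s)}=0$, and isolated
if and only if $V^{W^\circ(s)}=0$. If it is quasi-isolated, then $s^{|W(s)|}=1$.
\end{lem}

\begin{proof}
A torus centralized by $C_\G(s)$ lies in $C_\G(\T)=\T$, and $W(s)$ fixes its
cocharacters. Conversely, a cocharacter of $\T$ fixed by $W(s)$ is orthogonal to
$\Phi(s)$, so its image commutes with the generators of $C_\G(s)$ listed in
(G2). The first equivalence now follows from (G3). The second is proved in the
same way.

Suppose that $V^{W(s)}=0$. For any character $\chi$ of $\T$, the invariant
character $\sum_{w\in W(s)}w(\chi)$ is then trivial. Its value at $s$ is
$\chi(s^{|W(s)|})$.
\end{proof}

\section{Elements of finite order}

\subsection{Affine roots}
Let $\Phi_1,\dots,\Phi_r$ be the irreducible components of $\Phi$, and let
$V=\bigoplus_i V_i$ be the corresponding decomposition. Put
$\Delta_i=\Delta\cap\Phi_i$, and write the highest root of $\Phi_i$ as
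$\tilde\alpha_i=\sum_{\alpha\in\Delta_i}n_\alpha\alpha$. Set
\[
\Dt_i=\Delta_i\cup\{-\tilde\alpha_i\},\qquad \Dt=\bigcup_i\Dt_i,\qquad
n_{-\tilde\alpha_i}=1,\qquad \vp_{-\tilde\alpha_i}=0.
\]
Up to a scalar, $\sum_{\alpha\in\Dt_i}n_\alpha\alpha=0$ is the only linear
relation on $\Dt_i$.

An \emph{affine root} of $\Phi_i$ is a function $\beta+k$ on $V$, with
$\beta\in\Phi_i$ and $k\in\Z$. Put $a_\alpha=\alpha$ for $\alpha\in\Delta_i$,
and $a_{-\tilde\alpha_i}=1-\tilde\alpha_i$. The functions
$(a_\alpha)_{\alpha\in\Dt_i}$ are linearly independent, and
\begin{equation}\label{one}
\sum_{\alpha\in\Dt_i}n_\alpha a_\alpha=1.
\end{equation}

\begin{lem}\label{sign}
Every affine root of $\Phi_i$ is an integral combination of
$(a_\alpha)_{\alpha\in\Dt_i}$ whose coefficients are all $\ge0$ or all $\le0$.
\end{lem}

\begin{proof}
Write $\beta=\sum_{\alpha\in\Delta_i}c_\alpha\alpha$ and put
$c_{-\tilde\alpha_i}=0$. By \eqref{one}, the coefficients of $\beta+k$ are the
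$c_\alpha+kn_\alpha$. The case $k=0$ is clear. For $k\ne0$, use
$|c_\alpha|\le n_\alpha$.
\end{proof}

The \emph{coordinates} of $\lambda\in V$ are the numbers
$\lambda_\alpha=n_\alpha a_\alpha(\lambda)$, for $\alpha\in\Dt$. They identify
$V$ with the set of rational families indexed by $\Dt$ that have sum $1$ on each
$\Dt_i$. The inverse map is $\lambda=\sum_\alpha\lambda_\alpha v_\alpha$, where
$v_\alpha=\vp_\alpha/n_\alpha$. Put
\[
\C=\{\lambda\in V\mid\lambda_\alpha\ge0\text{ for all }\alpha\in\Dt\},\qquad
I_\lambda=\{\alpha\in\Dt\mid\lambda_\alpha=0\}.
\]
Thus $\C$ consists of the dominant vectors on which every root is at most $1$.

\subsection{Automorphisms of the diagram}
Let $\A$ be the stabilizer of $\Dt$ in $W$. An element $z\in\A$ preserves each
$\Dt_i$. It also preserves the $n_\alpha$, which are the coprime positive
coefficients of the relation on $\Dt_i$. Permuting coordinates therefore defines
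an affine action $z\mapsto\hat z$ of $\A$ on $V$, characterized by
$a_{z(\alpha)}\circ\hat z=a_\alpha$. It preserves $\C$. Comparing linear parts
and values at $0$, we find
\[
\hat z(\lambda)=z(\lambda)+\vp(z),\qquad\text{where}\quad
\vp(z)=\sum_i\vp_{z(-\tilde\alpha_i)}.
\]
The map $\hat z$ acts on each factor $V_i$ separately, and there it sends
$v_\alpha$ to $v_{z(\alpha)}$. Define
\[
\A_\G=\{z\in\A\mid\vp(z)\in Y\},\qquad V_{p'}=\Zp Q^\vee,\qquad
\C_{p'}=\C\cap V_{p'}.
\]
The next lemma is classical. We recall the argument so that no result on affine
Weyl groups has to be quoted.

\begin{lem}\label{inject}
The map $z\mapsto\vp(z)+Q^\vee$ is an injective homomorphism
$\A\to P^\vee/Q^\vee$. In particular, $\A$ is abelian, and $z$ has order prime
to $p$ if and only if $\vp(z)\in V_{p'}$.
\end{lem}

\begin{proof}
We have $\vp(zz')=z(\vp(z'))+\vp(z)$, so the map is a homomorphism by
\eqref{trivial}. Suppose that $\vp(z)=\beta_1^\vee+\dots+\beta_k^\vee$ is a sum
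of coroots, with $k$ minimal. Then $\langle\beta_1,\beta_j^\vee\rangle\ge0$ for
all $j$, since otherwise $\beta_1^\vee+\beta_j^\vee$ would be a coroot or zero.
If $k\ge1$, we get $\langle\beta_1,\vp(z)\rangle\ge2$, although
$\vp(z)=\hat z(0)\in\C$. Hence $\vp(z)=0$. So $z$ fixes every $\tilde\alpha_i$
and stabilizes $\Delta$, which forces $z=1$.
\end{proof}

We come to the main step.

\begin{lem}\label{heights}
Let $\lambda,\mu\in\C$ and $w\in W$ satisfy $\mu-w(\lambda)\in Y$ and
$w(I_\lambda)=I_\mu$. Then $w\in\A_\G$ and $\hat w(\lambda)=\mu$.
\end{lem}

\begin{proof}
Let $g(x)=w(x)+\mu-w(\lambda)$, and fix $i$. For $\alpha\in\Dt_i$, the function
$b_\alpha=a_\alpha\circ g^{-1}$ is an affine root of $\Phi_i$ with linear part
$w(\alpha)$, and $b_\alpha(\mu)=a_\alpha(\lambda)$. If $\alpha\in I_\lambda$,
then $b_\alpha=a_{w(\alpha)}$, because both have the same linear part and vanish
at $\mu$. If $\alpha\notin I_\lambda$, then $b_\alpha$ is positive at
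$\mu\in\C$. In both cases the coefficients of $b_\alpha$ in Lemma \ref{sign} are
non-negative. Their sum $h_\alpha$, the \emph{height} of $b_\alpha$, is thus at
least $1$.

Composing \eqref{one} with $g^{-1}$ gives
$\sum n_\alpha b_\alpha=\sum n_\alpha a_\alpha$. Add up the coefficients on each
side:
\[
\sum_{\alpha\in\Dt_i}n_\alpha h_\alpha=\sum_{\alpha\in\Dt_i}n_\alpha .
\]
So every $h_\alpha$ equals $1$. This means that $w(\alpha)\in\Dt_i$ and
$b_\alpha=a_{w(\alpha)}$. Therefore $w\in\A$ and $g=\hat w$. Finally,
$\vp(w)=g(0)\in Y$.
\end{proof}

\subsection{Conjugacy and centralizers}
Fix an isomorphism $\imath$ from $\Zp/\Z$ to the group of roots of unity of
$\mathbb{F}$. The homomorphism $t:\Zp Y\to\T$, $q\otimes y\mapsto y(\imath(q))$,
is $W$-equivariant. Its kernel is $Y$ and its image is the torsion subgroup of
$\T$. Moreover $\beta(t(\lambda))=\imath(\langle\beta,\lambda\rangle)$ for
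$\beta\in\Phi$.

\begin{prop}\label{normal}
Every element of finite order of $\T$ is conjugate to an element of
$t(\C_{p'})$. For $\lambda,\mu\in\C_{p'}$, the following hold.
\begin{itemize}
\item[(a)] The set $I_\lambda$ is a basis of $\Phi(t(\lambda))$.
\item[(b)] For this basis,
$A(t(\lambda))=\{z\in\A_\G\mid\hat z(\lambda)=\lambda\}$.
\item[(c)] The elements $t(\lambda)$ and $t(\mu)$ are conjugate if and only if
$\mu=\hat z(\lambda)$ for some $z\in(\A_\G)_{p'}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $s\in\T$ have finite order, and let $d=[Y:Q^\vee]$. A $d$-th root of $s$ in
$\T$ has the form $t(x)$, so $s=t(\nu)$ with $\nu=dx\in V_{p'}$. Replace $\nu$
by a shortest vector of $\nu+Q^\vee$, for a $W$-invariant Euclidean norm. For
every root $\beta$ we then have
\[
0\le\|\nu-\beta^\vee\|^2-\|\nu\|^2
=(1-\langle\beta,\nu\rangle)\,\|\beta^\vee\|^2 .
\]
So the dominant $W$-conjugate of $\nu$ lies in $\C_{p'}$.

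(a) A root $\beta$ belongs to $\Phi(t(\lambda))$ exactly when some affine root
$\beta+k$ vanishes at $\lambda$. In particular
$I_\lambda\subset\Phi(t(\lambda))$. If $\beta+k$ vanishes at $\lambda$, its
expansion in Lemma \ref{sign} involves only $a_\alpha$ with
$\alpha\in I_\lambda$. Taking linear parts expresses $\beta$ as an integral
combination of $I_\lambda$ with coefficients of one sign. Lastly, $I_\lambda$ is
linearly independent, since it contains no $\Dt_i$.

(b) and (c). Lemma \ref{heights} gives the inclusion from left to right in
\[
\{w\in W\mid w(t(\lambda))=t(\mu),\ w(I_\lambda)=I_\mu\}
=\{z\in\A_\G\mid\hat z(\lambda)=\mu\}.
\]
The other inclusion follows from the definition of $\hat z$. The case
$\mu=\lambda$ is (b). By (G1) and the transitivity of $W^\circ(t(\mu))$ on
bases, the left side is non-empty exactly when $t(\lambda)$ and $t(\mu)$ are
conjugate. Any $z$ on the right side has $\vp(z)=\mu-z(\lambda)\in V_{p'}$, so
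its order is prime to $p$ by Lemma \ref{inject}.
\end{proof}

\begin{rem}
The content of Proposition \ref{normal} is known. It goes back to \'E.~Cartan
and Kac; see \cite{S}, \cite{R}, \cite[\S3]{B}, and \cite[\S7]{Li} for a recent
treatment by alcove geometry. The shortest vector argument is classical
(compare \cite[Chapter 21]{CS}). So are Lemma \ref{sign} and the principle
behind Lemma \ref{heights}, that an element preserving the positive affine
roots permutes the simple ones (compare \cite{IM}). The saving comes from
testing positivity at the point $\mu$ itself, so that one count settles both
conjugacy and centralizers.
\end{rem}

\section{The classification}

\subsection{Barycentres}
For $\Omega\subset\Dt$, write $\Omega_i=\Omega\cap\Dt_i$. Let $\Q(\G)$ be the
set of those $\Omega$ such that each $\Omega_i$ is a single (non-empty) orbit of
the stabilizer of $\Omega$ in $\A_\G$. (The definition in \cite[\S4.B]{B}
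contains a misprint; this is the condition given by Corollary 4.3 there.) For
$\Omega\in\Q(\G)$, the number $n_\alpha$ takes a single value $n_i(\Omega)$ on
$\Omega_i$. Put
\[
\lambda_\Omega=\sum_{i=1}^r\frac1{|\Omega_i|}\sum_{\alpha\in\Omega_i}v_\alpha .
\]
Its coordinates are $1/|\Omega_i|$ on $\Omega_i$ and $0$ outside $\Omega$. So
$\lambda_\Omega\in\C$ determines $\Omega$, and
$\hat z(\lambda_\Omega)=\lambda_{z(\Omega)}$ for $z\in\A_\G$.

Let $\Q(\G)_{p'}$ consist of the $\Omega\in\Q(\G)$ such that
$v_\alpha\in V_{p'}$ for all $\alpha\in\Omega$ and every $|\Omega_i|$ is prime
to $p$.

\begin{lem}\label{prime}
An element $\Omega$ of $\Q(\G)$ lies in $\Q(\G)_{p'}$ if and only if
$\lambda_\Omega\in V_{p'}$.
\end{lem}

\begin{proof}
The condition is clearly necessary. Assume that $\lambda_\Omega\in V_{p'}$, and
let $x\in V_{p'}$ be its component in $V_i$. For $\alpha\in\Omega_i$, the number
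$a_\alpha(\lambda_\Omega)=1/(n_\alpha|\Omega_i|)$ lies in $\Zp$. So $n_\alpha$
and $|\Omega_i|$ are prime to $p$, and $u=v_\alpha-x\in\Zp P^\vee$. If
$z\in\A_\G$ stabilizes $\Omega$, then $\hat z$ fixes $\lambda_\Omega$, whence
$z(u)=v_{z(\alpha)}-x$. By \eqref{trivial},
$v_{z(\alpha)}-v_\alpha\in V_{p'}$. The $v_\beta$ with $\beta\in\Omega_i$ are
therefore congruent to one another modulo $V_{p'}$. As $|\Omega_i|$ is prime to
$p$, they are congruent to their average $x$, and so they lie in $V_{p'}$.
\end{proof}

By Lemmas \ref{inject} and \ref{prime}, the group $(\A_\G)_{p'}$ acts on
$\Q(\G)_{p'}$. For $\Omega\in\Q(\G)_{p'}$, set $t_\Omega=t(\lambda_\Omega)$.

\subsection{The theorem}
The following is \cite[Theorem 4.6]{B}. Only $(\gamma)$ is stated differently,
for the reason explained in \S\ref{orders}.

\begin{theo}[Bonnaf\'e]\label{main}\leavevmode
\begin{itemize}
\item[(a)] Sending $\Omega$ to the class of $t_\Omega$ gives a bijection from
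$\Q(\G)_{p'}/(\A_\G)_{p'}$ to the set of quasi-isolated semisimple conjugacy
classes of $\G$.
\item[(b)] Let $\Omega\in\Q(\G)_{p'}$.
\begin{itemize}
\item[$(\alpha)$] The root system $\Phi(t_\Omega)$ has basis $\Dt-\Omega$, so
$W^\circ(t_\Omega)$ is the group $W_{\Dt-\Omega}$ generated by the corresponding
reflections.
\item[$(\beta)$] For this basis,
$A(t_\Omega)=\{z\in\A_\G\mid z(\Omega)=\Omega\}$.
\item[$(\gamma)$] The order of $t_\Omega$ is $N\cdot o_\G(N\lambda_\Omega)$,
where $N=\lcm_i\bigl(n_i(\Omega)|\Omega_i|\bigr)$. Here
$N\lambda_\Omega\in P^\vee$.
\item[$(\delta)$] The element $t_\Omega$ is isolated if and only if every
$\Omega_i$ has exactly one element.
\end{itemize}
\end{itemize}
\end{theo}

\begin{proof}
Assertions $(\alpha)$ and $(\beta)$ are parts (a) and (b) of Proposition
\ref{normal}, applied to $\lambda_\Omega$.

By (G1), Lemma \ref{criterion} and Proposition \ref{normal}, every
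quasi-isolated class meets $t(\C_{p'})$. So take any $\lambda\in\C_{p'}$, and
put $s=t(\lambda)$ and $\Omega=\Dt-I_\lambda$. A vector $v$ is fixed by
$W^\circ(s)$ if and only if the coordinates of $\lambda+v$ vanish on
$I_\lambda$. It is fixed by $z\in A(s)$ if and only if $\hat z$ fixes
$\lambda+v$. In coordinates, therefore,
\[
\lambda+V^{W(s)}=\left\{\begin{array}{c}
\text{families supported on $\Omega$, constant on the}\\
\text{orbits of $A(s)$, with sum $1$ on each $\Omega_i$}
\end{array}\right\}.
\]
This set is a single point exactly when each $\Omega_i$ is one orbit of $A(s)$.
By Lemma \ref{criterion}, that is the condition for $s$ to be quasi-isolated.

If it holds, then $\Omega\in\Q(\G)$ and the single point is
$\lambda=\lambda_\Omega$. Hence $\Omega\in\Q(\G)_{p'}$ by Lemma \ref{prime}.
Conversely, it holds for $s=t_\Omega$ whenever $\Omega\in\Q(\G)_{p'}$, by
$(\beta)$. Together with Proposition \ref{normal}(c), this proves (a). The same
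argument, with $W^\circ(s)$ in place of $W(s)$ and the trivial group in place of
$A(s)$, proves $(\delta)$.

Modulo $\Z$, the number $\langle\alpha,\lambda_\Omega\rangle$ is
$1/(n_i(\Omega)|\Omega_i|)$ for $\alpha\in\Omega_i$, and $0$ for
$\alpha\in\Dt-\Omega$. So $\lambda_\Omega$ has order $N$ modulo $P^\vee$. The
order of $t_\Omega$ is $o_\G(\lambda_\Omega)$ and $Y\subset P^\vee$, so
$(\gamma)$ follows.
\end{proof}

\begin{rem}
For $p=0$, the map $t$ identifies $V/Y$ with the torsion of $\T$. The theorem
then gives the classification of quasi-isolated points of $V$ in
\cite[Theorem 4.5]{B}.
\end{rem}

\subsection{The order of the representatives}\label{orders}
In \cite[Theorems 4.5 and 4.6]{B}, the order is given as
\begin{equation}\label{printed}
\lcm_i\bigl(n_i(\Omega)\,o_i\,|\Omega_i|\bigr),\qquad\text{where }
o_i=o_\G(\vp_\alpha)\text{ for }\alpha\in\Omega_i .
\end{equation}
This formula does not hold for all $\G$.

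\begin{exa}
Take $p\ne2$ and $\G=\mathbf{SO}_{2n}$ with $n\ge4$, so that $Y=\Z^n$. Let
$\Omega=\{e_{n-1}-e_n,\ e_{n-1}+e_n\}$. Changing the signs of $e_1$ and $e_n$
defines an element $z\in\A$ with $\vp(z)=e_1\in Y$, and $z$ exchanges the two
roots of $\Omega$. Their coweights are $\frac12(1,\dots,1,\mp1)$. Thus
$\Omega\in\Q(\G)_{p'}$, and \eqref{printed} equals $1\cdot2\cdot2=4$. But
$\lambda_\Omega=\frac12(1,\dots,1,0)$, so $t_\Omega$ has order $2$. This agrees
with the direct calculation in \cite[\S4.E]{B}.
\end{exa}

It does hold in the two cases to which the theorem is usually applied.

\begin{prop}
If $\G$ is a direct product of quasi-simple groups, then $t_\Omega$ has order
\[
\lcm_i\bigl(n_i(\Omega)\lcm(o_i,|\Omega_i|)\bigr).
\]
In particular, \eqref{printed} is correct when $\G$ is adjoint or simply
connected.
\end{prop}

\begin{proof}
We may assume that $r=1$. For $z\in\A_\G$, the equality
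$\hat z(v_\alpha)=v_{z(\alpha)}$ and \eqref{trivial} give
\[
\vp_{z(\alpha)}=z(\vp_\alpha)+n_\alpha\vp(z)\equiv\vp_\alpha \pmod Y.
\]
Hence $N\lambda_\Omega\equiv|\Omega|\vp_\alpha$ modulo $Y$ for
$\alpha\in\Omega$. This class has order $o_1/\gcd(o_1,|\Omega|)$, and the
formula follows from $(\gamma)$.

Adjoint and simply connected groups are direct products of quasi-simple groups.
In the adjoint case, all $o_i$ equal $1$. In the simply connected case,
$\A_\G=1$ by Lemma \ref{inject}, so all $|\Omega_i|$ equal $1$.
\end{proof}

\end{document}
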